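\documentclass[12pt,leqno,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\step}[1]{\vspace{0.3cm}\noindent\underline{\it #1}:}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{On the energy equality for the stationary\\ Navier-Stokes equations in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is an open problem whether a stationary Navier-Stokes flow in a three-dimensional exterior domain, at rest at infinity and with finite Dirichlet integral, satisfies the energy equality. We bound the defect in this equality by the weak $L^b$ size of the vorticity $\omega$ and the weak $L^{\frac{2b}{2b-1}}$ size of the Lamb vector $u\times\omega$ at infinity. The equality follows if $u\times\omega\in L^{4/3,\infty}$, or $\omega\in L^{15/8}$, or $u\in L^a$ and $\omega\in L^b$ with $\frac1a+\frac3{2b}=1$, $\frac{15}{8}\le b\le 2$. The data may be large. These conditions go beyond the classical ones, $u\in L^{9/2}$ and $\omega\in L^{9/5}$. They yield uniqueness and Liouville theorems, and the first and third appear to be new even for the unforced equations in $\R^3$. The problem without any additional hypothesis is not settled here.

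\noindent{\bf keywords:} stationary Navier-Stokes equations, exterior domain, energy equality, uniqueness, Lamb vector
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be an exterior domain with smooth boundary, or the whole space. We study the system
\begin{align}
&-\Delta u+(u\cdot\nabla)u+\nabla p=f\quad\text{in}\quad\Omega,\label{ns}\\
&\qquad\nabla\cdot u=0\quad\text{in}\quad\Omega\label{div}
\end{align}
for a fluid at rest at infinity. The unknowns are the velocity $u$ and the pressure $p$, and the force $f$ is given in $C^\infty(\overline\Omega)\cap L^{6/5}(\Omega)$. We write $\omega=\nabla\times u$ for the vorticity. The field $u\times\omega$ is known as the Lamb vector.

\vspace{0.2cm}
Leray \cite{ler} constructed solutions with finite Dirichlet integral. It is not known whether every such solution dissipates exactly the power supplied by the force and the boundary, even when $f$ has bounded support, because energy might be exchanged with infinity. This is the obstacle to proving uniqueness for small data. For a non-zero velocity at infinity the question was resolved by Babenko \cite{bab} and Galdi \cite[Chapter X]{gal}. For a fluid at rest at infinity the known results require additional summability; see \cite[Chapter X]{gal} and \cite{ky}. The cut-off argument behind Galdi's Liouville theorem \cite[Theorem X.9.5]{gal} gives the equality for $u\in L^{9/2}$, and therefore for $\omega\in L^{9/5}$. We are not aware of better Lebesgue exponents in the presence of a boundary or a force.

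When $\Omega=\R^3$ and $f=0$, the question is the Liouville problem, for which many criteria are available \cite{cha1,cha2,ktw1,ktw2,lee,ser}. The closest to this paper is the recent theorem of Zhang \cite{zha}. Improving a result of Wu described there, it shows that $u\equiv0$ if $\omega\in L^{15/8,s}(\R^3)$ for some $s<\infty$.

\vspace{0.2cm}
For a measurable function $F$ and $1\le r<\infty$ we set
\[
\|F\|_{r,\infty}=\sup_{\lambda>0}\lambda\,|\{|F|>\lambda\}|^{1/r},\qquad
[F]_r=\limsup_{\lambda\downarrow0}\lambda\,|\{|F|>\lambda\}|^{1/r}.
\]
The second quantity is unchanged if $F$ is modified on a bounded set. It is finite if $F=O(|x|^{-3/r})$. It vanishes if $F=o(|x|^{-3/r})$, and also if $F\in L^{r,s}$ with $s<\infty$. Balls are denoted by $B(x,R)$, with $B(R)=B(0,R)$, and $n$ is the unit normal pointing out of $\Omega$.

\begin{defin}
1. A solution $(u,p)\in C^\infty(\overline\Omega)$ of \eqref{ns}-\eqref{div} is a \emph{$D$-solution} if $u\in L^6(\Omega)$ and $\nabla u\in L^2(\Omega)$.

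2. Its \emph{energy defect} is the number
\[
\cE=\int_\Omega f\cdot u\,dx+\int_{\partial\Omega}\Big(u\cdot\partial_nu-\Big(p+\frac{|u|^2}2\Big)u\cdot n\Big)dS-\int_\Omega|\nabla u|^2dx .
\]
The \emph{energy equality} is the statement $\cE=0$.
\end{defin}

\begin{rem}
The additive constant in the pressure is fixed by requiring $p\in L^2(\Omega)+L^3(\Omega)$. We check in Section 2 that this is possible. The choice affects $\cE$ only if the total flux through $\partial\Omega$ is non-zero.
\end{rem}

The main result reads as follows.

\begin{thm}\label{main}
Let $(u,p)$ be a $D$-solution, let $\frac{15}8\le b\le2$, and put $q=\frac{2b}{2b-1}$. If $[\omega]_b$ and $[u\times\omega]_q$ are finite, then
\begin{equation}\label{est}
|\cE|\le C\,[\omega]_b^{1/2}\,[u\times\omega]_q
\end{equation}
with an absolute constant $C$. In particular, each of the following conditions implies the energy equality.
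\begin{itemize}
\item[(i)] $u\times\omega\in L^{4/3,\infty}(\Omega)$, or $u\times\omega=O(|x|^{-9/4})$.
\item[(ii)] $[\omega]_{15/8}=0$, as is the case if $\omega\in L^{15/8}(\Omega)$ or $\omega=o(|x|^{-8/5})$.
\item[(iii)] $[u]_a<\infty$ and $[\omega]_b=0$, where $\frac1a+\frac3{2b}=1$ and $\frac{15}8\le b\le2$.
\end{itemize}
\end{thm}

\begin{rem}
Condition (ii) carries the exponent of \cite{zha} over to exterior domains and forced flows. Condition (i) places no restriction, beyond the finite Dirichlet integral, on the component of $\omega$ parallel to $u$. The usual cut-off argument would need $u\times\omega\in L^{6/5}$. Condition (iii) covers, for instance, $u\in L^{19/4}$ together with $\omega\in L^{19/10}$, although $\frac{19}4>\frac92$ and $\frac{19}{10}>\frac{15}8$.
\end{rem}

\begin{rem}
Theorem \ref{main} falls short of the full problem, since for a general $D$-solution H\"older's inequality gives only $u\times\omega\in L^{3/2}$. Nor does it decide the question, left open in \cite{zha}, whether $\omega\in L^{15/8,\infty}$ alone suffices. In that case it gives the equality under the further assumption $[u\times\omega]_{15/11}=0$.
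\end{rem}

Combined with the classical weak-strong comparison (see \cite[Chapter X]{gal}), the theorem gives the next statement. Solutions $v$ of the kind appearing in it were constructed for small data by Finn \cite{fin}.

\begin{cor}\label{cor}
Let $u$ be a $D$-solution satisfying one of (i), (ii), (iii). Let $v$ be a $D$-solution with the same force and the same boundary values, such that $|x||v(x)|\le\kappa$ in $\Omega$ for some $\kappa<\frac12$. Then $u=v$. In particular, if $f=0$ and $u=0$ on $\partial\Omega$, then $u\equiv0$.
\end{cor}

The proof is based on the equation for the head pressure, which goes back to Gilbarg and Weinberger \cite{gw}. Its level sets were used for the Liouville problem by Chae \cite{cha2}, and Zhang \cite{zha} combines truncation of the head pressure with smoothing at lengths that vary from point to point. We smooth the positive and negative parts of the head pressure separately, at a single large length, and truncate afterwards. The error is a commutator of the type introduced by DiPerna and Lions \cite{dl}, which we write as in Constantin, E and Titi \cite{cet}. Since the smoothed function is non-negative, the truncation controls its local oscillation.

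\section{Proof of Theorem \ref{main}}

We first record some properties of $[\,\cdot\,]_r$. The Calder\'on-Zygmund, Hardy-Littlewood-Sobolev and rearrangement inequalities used below can be found in \cite{gra}.

One has $[F]_r=0$ if $F\in L^s$ with $s\le r$, and $[F_1+F_2]_r\le2[F_1]_r+2[F_2]_r$. If $\frac1r=\frac1a+\frac1b$ and both factors on the right are finite, then
\begin{equation}\label{prod}
[F_1F_2]_r\le2\,[F_1]_a[F_2]_b .
\end{equation}
Indeed, let $\alpha_1>[F_1]_a$ and $\alpha_2>[F_2]_b$. For large $s$ the sets $\{|F_1|>\alpha_1s^{-1/a}\}$ and $\{|F_2|>\alpha_2s^{-1/b}\}$ have measure at most $s$, and $|F_1F_2|\le\alpha_1\alpha_2s^{-1/r}$ outside their union.

Next suppose that $F\in L^{s_0}$ with $1<s_0<\infty$, and that $[F]_r<\alpha$. Cutting $F$ at a small height gives
\begin{equation}\label{split}
F=F_1+F_2,\qquad\|F_1\|_{r,\infty}\le\alpha,\qquad F_2\in L^s\quad\forall\,1\le s\le s_0,
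\end{equation}
because $F_2$ is supported in a set of finite measure. Treating the two parts separately, we obtain
\begin{equation}\label{cz}
[TF]_r\le C[F]_r\quad(1<r<\infty),\qquad\big[\,|x|^{-2}*F\,\big]_5\le C[F]_{15/8}
\end{equation}
for every Calder\'on-Zygmund operator $T$ on $\R^3$.

Fix $\varphi\in C_c^\infty(B(2))$ with $0\le\varphi\le1$ and $\varphi=1$ on $B(1)$. Put $\varphi_R=\varphi(\cdot/R)$ and $A(R)=B(2R)\setminus B(R)$. By H\"older's inequality, as $R\to\infty$,
\begin{equation}\label{cut}
\begin{aligned}
&R^{-2}\int_{A(R)}|F|\,dx\to0&&\text{if }F\in L^2+L^3,\\
&R^{-1}\int_{A(R)}|F_1||F_2|\,dx\to0&&\text{if }F_1\in L^2,\ F_2\in L^6 .
\end{aligned}
\end{equation}

\step{The head pressure}
Choose $\chi\in C^\infty(\R^3)$ which vanishes near $\R^3\setminus\Omega$ and equals $1$ outside some ball $B(R_0)$. On $\R^3$ define
\[
U=\chi u,\qquad d=\nabla\cdot U,\qquad\widetilde\omega=\nabla\times U,\qquad W=U\times\widetilde\omega .
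\]
Then $U\in L^6$, $\nabla U\in L^2$, $d\in C_c^\infty$ and $W\in L^{3/2}$. The field $\widetilde f=-\Delta U+(U\cdot\nabla)U+\nabla(\chi p)$ is smooth and equals $f$ for $|x|>R_0$, so $\widetilde f\in L^{6/5}$. Its definition can be written as
\begin{equation}\label{lamb}
\nabla\Big(\chi p+\frac{|U|^2}2-d\Big)=W+\widetilde f-\nabla\times\widetilde\omega .
\end{equation}

Let $\nabla Q\in L^{3/2}$ and $\nabla\pi\in L^{6/5}$ be the gradient parts of $W$ and $\widetilde f$ in the Helmholtz decomposition, normalized by $Q\in L^3$ and $\pi\in L^2$. Put $h=\widetilde f-\nabla\pi\in L^{6/5}$. The function $Q$ is smooth, since $\Delta Q=\nabla\cdot W$, and so is $\pi$.

By \eqref{lamb}, the divergence free field $(W-\nabla Q)+h-\nabla\times\widetilde\omega$ is a gradient, hence harmonic. It is a sum of fields in $L^{3/2}$ and $L^{6/5}$ and the curl of an $L^2$ field. The mean value property on large balls therefore shows that it vanishes. After subtracting a constant from $p$ we have
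\begin{equation}\label{bern}
\nabla\times\widetilde\omega=W-\nabla Q+h\quad\text{in }\R^3,\qquad p+\frac{|u|^2}2=Q+\pi\quad\text{for }|x|>R_0 .
\end{equation}
In particular $p\in L^2+L^3$.

The field $\nabla Q$ is a Calder\'on-Zygmund transform of $W$, and $\nabla U$ is one of $(\widetilde\omega,d)$. Thus \eqref{cz} gives
\begin{equation}\label{transfer}
[\nabla Q]_q\le C[u\times\omega]_q,\qquad[\nabla U]_b\le C[\omega]_b .
\end{equation}
From $\Delta Q=\nabla\cdot W=|\widetilde\omega|^2-U\cdot\nabla\times\widetilde\omega$, \eqref{bern} and $U\cdot W=0$ we get
\begin{equation}\label{Qeq}
-\Delta Q+U\cdot\nabla Q=m_0,\qquad m_0=U\cdot h-|\widetilde\omega|^2\in L^1(\R^3).
\end{equation}
Equivalently, $-\Delta Q+\nabla\cdot(QU)=m$, where $m=m_0+Qd\in L^1(\R^3)$.

Now test \eqref{ns} with $\varphi_Ru$, and test the last equation with $\varphi_R$. By \eqref{cut} and \eqref{bern},
\begin{equation}\label{flux}
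\begin{aligned}
\cE&=-\lim_{R\to\infty}\int_\Omega\Big(p+\frac{|u|^2}2\Big)u\cdot\nabla\varphi_R\,dx\\
&=-\lim_{R\to\infty}\int_{\R^3}Q\,U\cdot\nabla\varphi_R\,dx=\int_{\R^3}m\,dx .
\end{aligned}
\end{equation}

\step{Reduction to a non-negative function}
For $\varepsilon>0$ let $\beta_\varepsilon$ be a smooth convex function with $\beta_\varepsilon=0$ on $(-\infty,\varepsilon]$ and $\beta_\varepsilon'=1$ on $[2\varepsilon,\infty)$. By \eqref{Qeq},
\begin{equation}\label{kato}
\begin{aligned}
&-\Delta\beta_\varepsilon(Q)+\nabla\cdot(\beta_\varepsilon(Q)U)\\
&\qquad=\beta_\varepsilon'(Q)m_0+\beta_\varepsilon(Q)d-\beta_\varepsilon''(Q)|\nabla Q|^2 .
\end{aligned}
\end{equation}
The set $\{Q>\varepsilon\}$ has finite measure, so $\beta_\varepsilon(Q)\in L^2$. Testing \eqref{kato} with $\varphi_R$ and using \eqref{cut}, we find
\[
\int_{\R^3}\beta_\varepsilon''(Q)|\nabla Q|^2dx\le\|m_0\|_{L^1}+\|Qd\|_{L^1}.
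\]
Hence the right-hand side of \eqref{kato} is bounded in $L^1$, uniformly in $\varepsilon$.

Since $\beta_\varepsilon(Q)\to Q^+=\max(Q,0)$ uniformly, the distribution $\mu^+=-\Delta Q^++\nabla\cdot(Q^+U)$ is a finite signed measure. The same is then true of the distribution $\mu^-=\mu^+-m\,dx$, which is associated in the same way with $Q^-=Q^+-Q$. By \eqref{flux},
\begin{equation}\label{diff}
\cE=\mu^+(\R^3)-\mu^-(\R^3).
\end{equation}

Let $(g,\mu)$ be either of the pairs $(Q^\pm,\mu^\pm)$. Then
\begin{equation}\label{geq}
-\Delta g+\nabla\cdot(gU)=\mu,\qquad0\le g\in L^3,\qquad|\nabla g|\le|\nabla Q|\in L^{3/2}.
\end{equation}
In view of \eqref{transfer} and \eqref{diff}, the estimate \eqref{est} follows once we show that
\begin{equation}\label{claim}
|\mu(\R^3)|\le C\,[\nabla U]_b^{1/2}\,[\nabla g]_q .
\end{equation}
We may assume that $\mu(\R^3)\ne0$.

\step{A lower bound for $g$}
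We test \eqref{geq} with $\varphi_R$. For all large $R$, \eqref{cut} and H\"older's inequality give
\begin{align*}
\frac12|\mu(\R^3)|&\le CR^{-1}\|U\|_{L^6}\|g\|_{L^{6/5}(B(2R))}\\
&\le CR^{-1}\|U\|_{L^6}\|g\|_{L^3}^{1/4}\|g\|_{L^1(B(2R))}^{3/4}.
\end{align*}
Consequently there is $c_0>0$, depending on the solution, such that
\begin{equation}\label{lower}
\int_{B(R)}g\,dx\ge c_0R^{4/3}\qquad\text{for all large }R .
\end{equation}

\step{Smoothing and truncation}
Let $K(z)=c(1-|z|^2)_+^8$, with $c$ chosen so that $\int K\,dz=1$. Note that $|\nabla K|\le CK^{7/8}$. For $\ell>0$ write $K_\ell=\ell^{-3}K(\cdot/\ell)$ and $F_\ell=K_\ell*F$. Convolving \eqref{geq} with $K_\ell$ yields
\begin{equation}\label{moll}
-\Delta g_\ell+\nabla\cdot(g_\ell U_\ell)+\nabla\cdot S=\mu_\ell ,
\end{equation}
where $S=(gU)_\ell-g_\ell U_\ell$, that is,
\[
S(x)=\int K_\ell(x-y)\big(g(y)-g_\ell(x)\big)\big(U(y)-U_\ell(x)\big)dy .
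\]

Fix two positive numbers $\gamma$ and $\eta$, to be specified in \eqref{choice}, and define
\begin{equation}\label{level}
t=\eta\,\gamma^{\frac12-b}\,\ell^{2-2b},\qquad\theta(s)=\min\Big\{1,\Big(\frac st-1\Big)_+\Big\}.
\end{equation}
Since $g\in L^3$, the function $g_\ell$ tends to zero at infinity. Hence $\theta(g_\ell)$ is Lipschitz with compact support, and we use it as a test function in \eqref{moll}.

Put $\Theta(s)=\int_0^s\sigma\theta'(\sigma)d\sigma$, so that $0\le\Theta\le2t$. The transport term is
\[
\int\theta(g_\ell)\,\nabla\cdot(g_\ell U_\ell)\,dx=-\int U_\ell\cdot\nabla\Theta(g_\ell)\,dx=\int\Theta(g_\ell)\,d_\ell\,dx .
\]
With $Z=\{t<g_\ell<2t\}$ we conclude that
\begin{equation}\label{test}
\Big|\int\theta(g_\ell)\mu_\ell\,dx\Big|\le\frac1t\int_Z\big(|\nabla g_\ell|^2+|S||\nabla g_\ell|\big)dx+2t\|d\|_{L^1}.
\end{equation}

We claim that
\begin{equation}\label{left}
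\begin{aligned}
\int\theta(g_\ell)\mu_\ell\,dx&=\int_{\R^3}\int_{B(1)}K(z)\,\theta\big(g_\ell(y+\ell z)\big)\,dz\,d\mu(y)\\
&\to\mu(\R^3)\qquad\text{as }\ell\to\infty .
\end{aligned}
\end{equation}
Fix $y\in\R^3$ and $z\in B(1)$, and put $\delta=(1-|z|)/3$. If $\delta\ell\ge|y|$, then every $\xi\in B(\delta\ell)$ satisfies $|y+\ell z-\xi|\le(1-\delta)\ell$. Since $g\ge0$, \eqref{lower} gives
\[
g_\ell(y+\ell z)\ge c(z)\,\ell^{-3}\int_{B(\delta\ell)}g\,dx\ge c'(z)\,\ell^{-5/3}
\]
for large $\ell$, with $c'(z)>0$. On the other hand $t=o(\ell^{-5/3})$, because $2b-2\ge\frac74>\frac53$. Thus $\theta(g_\ell(y+\ell z))=1$ for large $\ell$, and \eqref{left} follows by dominated convergence.

\step{The commutator on the set $Z$}
For $s\ge1$ write
\[
\langle F\rangle_s(x)=\bigg(\frac1{|B(x,\ell)|}\int_{B(x,\ell)}|F|^sdy\bigg)^{1/s},
\]
and set
\[
G=\langle\nabla U\rangle_{12/7},\qquad H=\langle\nabla g\rangle_{6/5},\qquad X=\frac{\ell H}t .
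\]
We measure the oscillation of $g$ near $x$ in two ways:
\[
I_1(x)=\int K_\ell(x-y)|g(y)-g_\ell(x)|\,dy,\qquad I_2(x)=\langle g-g_\ell(x)\rangle_2(x).
\]
The Sobolev-Poincar\'e inequalities for $W^{1,6/5}\subset L^2$ and $W^{1,12/7}\subset L^4$ give
\[
I_1\le CI_2\le C\ell H=CtX,\qquad\langle U-U_\ell(x)\rangle_4(x)\le C\ell\,G(x).
\]
Moreover $I_1\le2g_\ell$, since $g\ge0$. Therefore
\begin{equation}\label{osc}
I_1\le Ct\min\{1,X\},\qquad I_2\le CtX\qquad\text{on }Z .
\end{equation}

We have $\nabla g_\ell(x)=\int\nabla K_\ell(x-y)(g(y)-g_\ell(x))dy$. The bound $|\nabla K|\le CK^{7/8}$ and H\"older's inequality with exponents $\frac87$ and $8$ yield
\[
|\nabla g_\ell|\le C\ell^{-1}I_1^{7/8}I_2^{1/8}.
\]
H\"older's inequality with exponents $2,4,4$, taken with respect to the measure $K_\ell(x-y)dy$, yields
\[
|S|\le C\,I_1^{1/2}I_2^{1/2}\,\ell\,G .
\]
Inserting \eqref{osc} in these two bounds, we arrive at
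\begin{equation}\label{point}
\frac1t\big(|\nabla g_\ell|^2+|S||\nabla g_\ell|\big)\le Ct\,(\ell^{-2}+G)\,\Psi(X)\qquad\text{on }Z,
\end{equation}
where $\Psi(X)=\min\{X^2,X^{5/8}\}$.

\step{Integration}
Let $\varepsilon>0$. We show that there is an absolute constant $C_1$ for which the choice
\begin{equation}\label{choice}
\gamma=C_1\big([\nabla U]_b+\varepsilon\big),\qquad\eta=C_1\big([\nabla g]_q+\varepsilon\big)
\end{equation}
ensures that
\begin{equation}\label{weak}
\|G\|_{b,\infty}\le\gamma,\qquad\|H\|_{q,\infty}\le\eta\qquad\text{for all large }\ell .
\end{equation}

Use \eqref{split} to write $\nabla U=F_1+F_2$, with $\|F_1\|_{b,\infty}\le[\nabla U]_b+\varepsilon$ and $F_2\in L^{12/7}$. Averaging over balls is bounded on $L^{7b/12,\infty}$ uniformly in $\ell$, because $\frac{7b}{12}\ge\frac{35}{32}>1$. Hence $\|\langle F_1\rangle_{12/7}\|_{b,\infty}\le C\|F_1\|_{b,\infty}$. The function $\langle F_2\rangle_{12/7}$ is bounded in $L^{12/7}$ and is $O(\ell^{-7/4})$ in $L^\infty$, so it tends to zero in $L^b$. This proves the first bound in \eqref{weak}. The second is obtained in the same way, since $\nabla g\in L^{3/2}$ and $q\ge\frac43>\frac65$.

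Put $s_0=(\gamma\ell^2)^b$. As $\frac bq=b-\frac12$, the definition \eqref{level} of $t$ gives
\[
\frac{\ell\eta}t=s_0^{1/q},\qquad\gamma\,s_0^{-1/b}=\ell^{-2},\qquad t\,\ell^{-2}s_0=\gamma^{1/2}\eta .
\]
By \eqref{weak}, the decreasing rearrangements of $G$ and $X$ satisfy
\[
G^*(s)\le\ell^{-2}(s/s_0)^{-1/b},\qquad X^*(s)\le(s/s_0)^{-1/q}.
\]
Since $\Psi$ is increasing, the Hardy-Littlewood rearrangement inequality shows that
\begin{equation}\label{hl}
t\int_{\R^3}(\ell^{-2}+G)\Psi(X)\,dx\le\gamma^{1/2}\eta\int_0^\infty\big(1+\sigma^{-1/b}\big)\Psi(\sigma^{-1/q})\,d\sigma .
\end{equation}
The last integral is bounded uniformly for $\frac{15}8\le b\le2$. At $\sigma=0$ this is because
\[
\frac1b+\frac5{8q}=\frac58+\frac{11}{16b}\le\frac{119}{120},
\]
and at $\sigma=\infty$ it is because $\frac2q\ge\frac{22}{15}$.

We combine \eqref{test}, \eqref{point} and \eqref{hl}, and let $\ell\to\infty$ with the help of \eqref{left}. The result is $|\mu(\R^3)|\le C\gamma^{1/2}\eta$. Letting $\varepsilon\to0$ gives \eqref{claim}, and \eqref{est} is proved.

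\step{The cases (i)--(iii)}
In case (i) take $b=2$, so that $q=\frac43$. Then $[u\times\omega]_q<\infty$, while $[\omega]_2=0$ because $\omega\in L^2$.

In case (iii) we have $\frac1q=\frac1a+\frac1b$, so $[u\times\omega]_q=0$ by \eqref{prod}.

In case (ii), the pointwise bound $|U|\le C|x|^{-2}*|\nabla U|$ together with \eqref{cz} and \eqref{transfer} gives $[u]_5=0$. This is case (iii) with $a=5$ and $b=\frac{15}8$.

In each case \eqref{est} yields $\cE=0$. \hfill$\square$

\section{Proof of Corollary \ref{cor}}

Let $p_v$ be the normalized pressure belonging to $v$, and put $V=\chi v$. Then $V\otimes V\in L^2$, and
\[
V\times(\nabla\times V)=\frac12\nabla|V|^2-\nabla\cdot(V\otimes V)+V\,\nabla\cdot V,
\]
where the last term belongs to $C_c^\infty$. The function $Q$ associated with $v$ in Section 2 therefore lies in $L^2$. By \eqref{bern}, $p_v\in L^2(\Omega)$.

The difference $w=u-v$ vanishes on $\partial\Omega$ and satisfies
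\[
-\Delta w+(u\cdot\nabla)w+(w\cdot\nabla)v+\nabla(p-p_v)=0 .
\]
Testing with $\varphi_Rw$ gives
\begin{equation}\label{w}
\begin{aligned}
\int_\Omega\varphi_R|\nabla w|^2dx&=\int_\Omega\varphi_R\,v\cdot(w\cdot\nabla)w\,dx\\
&\quad+\frac12\int_\Omega|w|^2\Delta\varphi_R\,dx+\int_\Omega J\cdot\nabla\varphi_R\,dx,
\end{aligned}
\end{equation}
where $J=\frac12|w|^2u+(p-p_v)w+(v\cdot w)w$. Expanding $J$, we find
\[
\Big|J-\Big(p+\frac{|u|^2}2\Big)u\Big|\le C|v|\big(|u|^2+|v|^2+|p|\big)+|p_v|\big(|u|+|v|\big).
\]
We have $|v|\le\kappa/R$ on $A(R)$. Hence \eqref{cut} and \eqref{flux} show that the second line of \eqref{w} tends to $-\cE$ as $R\to\infty$, and $\cE=0$ by Theorem \ref{main}.

Hardy's inequality, applied to the extension of $w$ by zero, now gives
\[
\int_\Omega|\nabla w|^2dx\le\kappa\,\Big\|\frac w{|x|}\Big\|_{L^2}\|\nabla w\|_{L^2}\le2\kappa\int_\Omega|\nabla w|^2dx .
\]
As $2\kappa<1$ and $w\in L^6$, it follows that $w=0$. The last assertion of the corollary is the case $v=0$. \hfill$\square$

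\begin{thebibliography}{99}

\bibitem{bab} K. I. Babenko, {\it On stationary solutions of the problem of flow past a body of a viscous incompressible fluid}, Math. USSR Sb., 20 (1973), pp. 1--25.

\bibitem{cha1} D. Chae, {\it Liouville-type theorems for the forced Euler equations and the Navier-Stokes equations}, Comm. Math. Phys., 326 (2014), pp. 37--48.

\bibitem{cha2} D. Chae, {\it Note on the Liouville type problem for the stationary Navier-Stokes equations in $\R^3$}, J. Differential Equations, 268 (2020), pp. 1043--1049.

\bibitem{cet} P. Constantin, W. E and E. S. Titi, {\it Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys., 165 (1994), pp. 207--209.

\bibitem{dl} R. J. DiPerna and P.-L. Lions, {\it Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math., 98 (1989), pp. 511--547.

\bibitem{fin} R. Finn, {\it On the exterior stationary problem for the Navier-Stokes equations, and associated perturbation problems}, Arch. Rational Mech. Anal., 19 (1965), pp. 363--406.

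\bibitem{gal} G. P. Galdi, {\it An Introduction to the Mathematical Theory of the Navier-Stokes Equations: Steady-State Problems}, 2nd ed., Springer, New York, 2011.

\bibitem{gw} D. Gilbarg and H. F. Weinberger, {\it Asymptotic properties of steady plane solutions of the Navier-Stokes equations with bounded Dirichlet integral}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4), 5 (1978), pp. 381--404.

\bibitem{gra} L. Grafakos, {\it Classical Fourier Analysis} and {\it Modern Fourier Analysis}, 3rd eds., Springer, New York, 2014.

\bibitem{ktw1} H. Kozono, Y. Terasawa and Y. Wakasugi, {\it A remark on Liouville-type theorems for the stationary Navier-Stokes equations in three space dimensions}, J. Funct. Anal., 272 (2017), pp. 804--818.

\bibitem{ktw2} H. Kozono, Y. Terasawa and Y. Wakasugi, {\it A remark on Liouville-type theorems for the stationary Navier-Stokes equations in $\R^3$ under pointwise conditions on the head pressure}, arXiv:2611.13751.

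\bibitem{ky} H. Kozono and M. Yamazaki, {\it Uniqueness criterion of weak solutions to the stationary Navier-Stokes equations in exterior domains}, Nonlinear Anal., 38 (1999), pp. 959--970.

\bibitem{lee} J. Lee, {\it Geometric refinements of Liouville-type theorems for the stationary Navier-Stokes equations in $\R^3$}, arXiv:2608.25342.

\bibitem{ler} J. Leray, {\it \'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique}, J. Math. Pures Appl., 12 (1933), pp. 1--82.

\bibitem{ser} G. Seregin, {\it Liouville type theorem for stationary Navier-Stokes equations}, Nonlinearity, 29 (2016), pp. 2191--2195.

\bibitem{zha} Z. Zhang, {\it Liouville criteria at the vorticity exponent $15/8$ for the stationary Navier-Stokes equations in $\R^3$}, arXiv:2612.41376.

\end{thebibliography}

\end{document}
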